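\documentclass{amsart}
\usepackage{amssymb,amscd,mathrsfs,mdframed}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{sharpthm}{Sharpness Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newmdtheoremenv{boxcnd}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Orb}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\HTriv}{\mathbf{Art^{triv}}}
\newcommand{\HrCL}{\mathbf{rCl}}
\newcommand{\HA}{\mathbf{Aff}}
\newcommand{\HDVR}{\mathbf{DVR}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Der}{Der}
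\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Obs}{Obs}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\title{Artin's criteria for algebraicity with fewer hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Hall--Rydh form of Artin's criterion for stacks in the \'etale topology, with no hypothesis on inseparable extensions, on Zariski localization, or on constructibility of automorphisms. None of the four remaining conditions on deformation theory can be dropped. The criterion holds over a locally noetherian base exactly when its local rings are G-rings.
\end{abstract}
\maketitle

\section*{Introduction}

Artin's criteria \cite{A69,A74} reduce the construction of a moduli space to the study of its deformation theory. Flenner \cite{F} expressed openness of versality through the functor $\Exal$, and Conrad and de Jong \cite{CdJ} extended the criteria to excellent base schemes. Further versions are due to Starr \cite{St}, Hall \cite{H} and the Stacks Project \cite{SP}. Among the criteria phrased in terms of deformations and obstructions, the one with the weakest hypotheses known to us is that of Hall and Rydh \cite{HR}.

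Their theorem keeps three groups of hypotheses whose role was unclear. First, they found that Artin's proof that formal versality implies formal smoothness does not cover inseparable residue field extensions. They therefore assume either fppf descent or homogeneity for such extensions. This left open whether Artin's criterion for \'etale stacks holds over imperfect fields. Second, over a base that is not Jacobson, they need compatibility with Zariski localization, or homogeneity for discrete valuation rings. Third, to represent the diagonal, they need constructibility of automorphisms and the injective half of constructibility of deformations. We remove all three groups.

\begin{mainthm}
Let $S$ be a locally noetherian scheme whose local rings are G-rings, and let $X$ be a category fibered in groupoids over $\mathbf{Sch}/S$. The following conditions are necessary and sufficient for $X$ to be an algebraic stack locally of finite presentation over $S$.
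\begin{enumerate}
\item[(1)] $X$ is a stack for the \'etale topology.
\item[(2)] $X$ is limit preserving.
\item[(3)] $X$ is $\HTriv$-homogeneous.
\item[(4)] $X$ is effective.
\item[(5a)] Automorphisms and deformations are bounded (Condition~\ref{c:bdd}).
\item[(5b)] Base change to closed points is generically surjective for deformations and generically injective for obstructions (Condition~\ref{c:cons}).
\end{enumerate}
If the diagonal of $X$ is representable, then in place of \textup{(5a)} it suffices that the tangent spaces of $X$ be finite-dimensional. If $X$ is $\HDVR$-homogeneous, then Artin's Condition~\ref{c:artin} may be used in place of the condition on obstructions.
\end{mainthm}

The terms are those of \cite{HR} and are recalled in Definition~\ref{d:basic}. In particular, (3) involves only local artinian rings with one and the same residue field. The next result shows that the removal of hypotheses ends here.

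\begin{sharpthm}\leavevmode
\begin{enumerate}
\item[(a)] For each of the four requirements in \textup{(5a)} and \textup{(5b)}, there is a non-algebraic stack over $\Z$ that violates it and satisfies every other hypothesis of the Main Theorem of \cite{HR}.
\item[(b)] Let $S$ be a locally noetherian scheme with a local ring that is not a G-ring. Then there is a non-algebraic \'etale sheaf over $S$ that satisfies \textup{(1)--(5b)}.
\end{enumerate}
\end{sharpthm}

That G-rings can replace excellent rings was already known \cite{SP}, \cite[\S10.4]{HR}. Part (b) is the converse, and it rests on a theorem of Rotthaus \cite{R}.

The existence and algebraization of versal deformations are used in their standard forms. For openness of versality we follow Flenner and Hall--Rydh, but we prove it only at closed points. The main new step is to apply this weak openness to the affine spaces $\A^n_T$ over a chart $T$, and not just to $T$. A finite extension of an infinite residue field of $T$ occurs as the residue field of a dense set of closed points in a fiber of some $\A^n_T\to T$. A non-closed point of finite type of $T$ lies under infinitely many closed points of $\A^1_T$. These two observations dispose of inseparability and of localization.

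We also construct the charts $U\to X$ before knowing anything about the diagonal. This is possible because Artin approximation gives enough homogeneity directly (Proposition~\ref{p:homog}). The fiber products $U\times_XW$ then satisfy (5b) automatically, since they are formally smooth over $W$. A similar induction on fiber products appears in Lurie's representability theorem \cite{L}, where a cotangent complex is part of the hypotheses.

\subsection*{Outline}
Sections~\ref{s:homog} and~\ref{s:def} set up the deformation theory. Section~\ref{s:fs} deduces formal smoothness from openness at closed points, and Sections~\ref{s:open} and~\ref{s:artin} establish that openness. The two theorems are proved in Sections~\ref{s:main} and~\ref{s:sharp}. Section~\ref{s:comp} relates them to earlier criteria.

\subsection*{Notation}
References to \cite{HR} are to the statements and numbering of its first arXiv version. Until the end of Section~\ref{s:main}, the base $S$ is as in the Main Theorem. ``Of finite type'' means locally of finite type over $S$, and ``representable'' means representable by algebraic spaces. We write $X(A)$ for $X(\spec A)$. An \emph{$X$-scheme} is a scheme with a morphism to $X$. A morphism of $X$-schemes, or \emph{$X$-morphism}, includes a $2$-isomorphism over $X$. A property holds for \emph{almost all closed points} of an irreducible scheme $T$ if it holds at all closed points of $T$ that lie in some dense open subset.

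\section{Homogeneity and effectivity}\label{s:homog}

\begin{defn}\label{d:basic}
Let $X$ be an \'etale stack over $S$. It is \emph{limit preserving} if $\varinjlim X(A_j)\to X(\varinjlim A_j)$ is an equivalence for all filtered systems of $S$-algebras.

Consider diagrams $B\to A\leftarrow A'$ of $S$-algebras in which $A'\to A$ is surjective with nilpotent kernel. We call $X$ \emph{$P$-homogeneous} if
\[
X(A'\times_AB)\to X(A')\times_{X(A)}X(B)
\]
is an equivalence for all diagrams in the class $P$. We use four classes.
\begin{itemize}
\item $\HTriv$: the rings are local artinian of finite type, and $B\to A$ is an isomorphism on residue fields.
\item $\HrCL$: $B$ surjects onto the quotient of $A$ by some nilpotent ideal.
\item $\HDVR$: $B$ is a discrete valuation ring, essentially of finite type and with residue field of finite type, and $A$ is its fraction field.
\item $\HA$: all diagrams.
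\end{itemize}

We call $X$ \emph{effective} if the following holds for every complete local noetherian $S$-algebra $(B,\m)$ with residue field of finite type. The functor
\begin{equation}\label{e:eff}
X(B)\to\varprojlim X(B/\m^n)
\end{equation}
is fully faithful, and for each $n$ every object of the target agrees modulo $\m^n$ with an object of $X(B)$.

Let $k$ be a field of finite type and let $x\in X(k)$. Under (3), the isomorphism classes of lifts of $x$ to $k[\epsilon]$ form a $k$-vector space, the \emph{tangent space} at $x$. We call $X$ \emph{admissible} if it satisfies (1)--(4) and all these spaces are finite-dimensional.
\end{defn}

We use the following known results.

\begin{thm}\label{t:known}\leavevmode
\begin{enumerate}
\item[(i)] \textup{(Approximation \cite{P}, \cite[07PV, 07QZ]{SP})} Let $A$ be of finite type and let $\m$ be a maximal ideal. Let $F$ be a functor from $A$-algebras to sets that commutes with filtered colimits. If $F(\widehat{A}_\m)\neq\emptyset$, then $F(A')\ne\emptyset$ for an \'etale $A$-algebra $A'$ with a prime over $\m$.
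\item[(ii)] \textup{(Schlessinger--Rim \cite[06IW]{SP})} If $X$ satisfies \textup{(3)} and the tangent space at $x\in X(k)$ is finite-dimensional, then $x$ has a versal formal deformation over a complete local noetherian ring with residue field $k$.
\item[(iii)] \textup{(Algebraization \cite{CdJ}, \cite[07XH]{SP})} If $X$ is limit preserving and such a deformation lies in the essential image of \eqref{e:eff}, then there is an $X$-scheme $U$ of finite type with a point $u$ such that $\spec\kappa(u)\to X$ is isomorphic to $x$ and $U$ is formally versal at $u$.
\end{enumerate}
\end{thm}

The next lemma is a standard argument going back to Artin.

\begin{lem}\label{l:eff}
If $X$ is admissible, then \eqref{e:eff} is an equivalence.
\end{lem}
\begin{proof}
Let $k=B/\m$ and $x\in X(k)$. Let $(\xi_n)$ be a versal formal deformation of $x$ over $(R,\n)$. Choose $\xi\in X(R)$ that agrees with it modulo $\n^2$. By versality, the formal object defined by $\xi$ is induced from $(\xi_n)$ by an endomorphism of $R$ that is the identity modulo $\n^2$. This endomorphism is surjective, hence an automorphism. So $(\xi_n)$ comes from $X(R)$. Every formal deformation of $x$ over $B$ is induced from $(\xi_n)$ by a map $R\to B$, and therefore comes from $X(B)$.
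\end{proof}

For stacks with representable diagonal, results of the following kind are in \cite[Lem.~9.3]{HR}.

\begin{prop}\label{p:homog}
An admissible stack is $\HrCL$-homogeneous.
\end{prop}
\begin{proof}
By \cite[Lem.~1.2]{HR} it suffices to treat $\HrCL$-diagrams $A_2\to A_0\leftarrow A_1$ of finite type, and we may assume that $S$ is affine. The ring $A_3=A_1\times_{A_0}A_2$ surjects onto $(A_i)_\red$ for $i=0,1,2$. Hence the $A_i$ are finite over $A_3$, and $A_3$ is of finite type by the Artin--Tate lemma. For an $A_3$-algebra $C$, put $C_i=C\otimes_{A_3}A_i$ and
\[
Y(C)=X(C_1)\times_{X(C_0)}X(C_2).
\]
Then $Y$ is a limit preserving \'etale stack over $A_3$, and there are natural functors $\varphi_C\colon X(C)\to Y(C)$.

First let $(C,\m)$ be the completion of an \'etale $A_3$-algebra at a maximal ideal. By flatness, $C=C_1\times_{C_0}C_2$. If $C_0=0$, then $C_1=0$ and $\varphi_C$ is an equivalence. Otherwise the $C_i$ are complete local rings with the same residue field as $C$. Put
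\[
D_n=C_1/\m^nC_1\times_{C_0/\m^nC_0}C_2/\m^nC_2 .
\]
The map $C\to D_n$ is surjective, by right exactness of the tensor product. Its kernel is $C\cap\m^n(C_1\times C_2)$. By Artin--Rees, these ideals are cofinal with the powers of $\m$. Lemma~\ref{l:eff} and (3) give
\[
X(C)\simeq\varprojlim X(D_n)\simeq\varprojlim Y(C/\m^n)\simeq Y(C).
\]

Now let $A$ be an \'etale $A_3$-algebra. We apply Theorem~\ref{t:known}(i), at all maximal ideals of $A$, to three functors in turn. Given parallel morphisms $\alpha,\beta$ in $X(A)$ with the same image, let $F(C)$ be a point if $\alpha_C=\beta_C$ and empty otherwise. We find that $\alpha=\beta$ on an \'etale cover. So $\varphi_A$ is faithful for all such $A$. Given $\gamma\colon\varphi_A(\xi)\to\varphi_A(\xi')$, let $F(C)$ be the set of preimages of $\gamma_C$. Preimages exist on an \'etale cover, and they glue by faithfulness. Finally, given $\zeta\in Y(A)$, let $F(C)$ be the set of isomorphism classes of objects $\xi\in X(C)$ equipped with an isomorphism $\varphi_C(\xi)\cong\zeta_C$. Such objects exist on an \'etale cover, and they glue by full faithfulness. Taking $A=A_3$ finishes the proof.
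\end{proof}

\section{Automorphisms, deformations, and obstructions}\label{s:def}

Let $X$ be $\HrCL$-homogeneous, let $T=\spec A$ be an $X$-scheme of finite type, and let $M$ be an $A$-module. An \emph{$X$-extension} of $T$ by $M$ is a square-zero closed immersion of $X$-schemes $T\hookrightarrow T'$ with ideal $M$. The isomorphism classes of these form a module $\Exal_X(T,M)$. A class vanishes if and only if the extension has an $X$-retraction. Write $T[M]$ for the trivial extension and $\Der_X(T,M)$ for its module of $X$-retractions.

Let $\Def(T,M)$ be the module of isomorphism classes of $X$-structures on the $S$-scheme $T[M]$ that extend the one on $T$. Let $\Aut(T,M)$ be the automorphism group of the trivial such structure. Finally, put
\[
\Obs(T,M)=\coker\bigl(\Exal_X(T,M)\to\Exal_S(T,M)\bigr).
\]
An $S$-extension is \emph{obstructed} if its class here is non-zero. All these functors are $A$-linear in $M$. We collect their known properties.

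\begin{lem}\label{l:facts}\leavevmode
\begin{enumerate}
\item[(i)] \textup{\cite[Lem.~1.3]{HR}} The pushout of an $X$-extension along a closed immersion of $X$-schemes is an $X$-extension, and it is also a pushout of $X$-schemes.
\item[(ii)] \textup{\cite[\S2]{H}} An exact sequence $0\to M'\to M\to M''\to0$ induces an exact sequence
\begin{multline*}
\Der_X(T,M)\to\Der_X(T,M'')\to\Exal_X(T,M')\\
\to\Exal_X(T,M)\to\Exal_X(T,M'').
\end{multline*}
\item[(iii)] \textup{\cite[Prop.~5.2]{HR}} There is a natural exact sequence
\[
\Def(T,M)\to\Exal_X(T,M)\to\Exal_S(T,M)\to\Obs(T,M)\to0.
\]
\item[(iv)] \textup{\cite[Lems.~5.1, 5.3]{HR}} Let $W\subseteq T$ be a closed subscheme and $N$ an $\Orb_W$-module. Then $\Def(T,N)=\Def(W,N)$, and there is a natural injection $\Obs(W,N)\to\Obs(T,N)$. If $N$ and $\Obs(T,N)$ are finitely generated, this injection becomes bijective when $W$ is replaced with a suitable infinitesimal neighborhood.
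\item[(v)] \textup{\cite[Lem.~2.3]{HR}} The $X$-scheme $T$ is formally versal at a closed point $t$ if and only if $\Exal_X(T,\kappa(t))=0$.
\end{enumerate}
\end{lem}

Suppose that $S=\spec\Lambda$, and write $A=P/J$ with $P$ a polynomial ring in finitely many variables over $\Lambda$. Then
\begin{equation}\label{e:exal}
\Exal_S(T,M)=\coker\bigl(\Der_\Lambda(P,M)\to\Hom_A(J/J^2,M)\bigr).
\end{equation}
In particular, $\Exal_S(T,M)$ and $\Obs(T,M)$ are finitely generated if $M$ is.

\begin{boxcnd}[Boundedness]\label{c:bdd}
For every integral $X$-scheme $T_0=\spec A_0$ of finite type,
\begin{enumerate}
\item[(i)] $\Aut(T_0,A_0)$ is a finitely generated $A_0$-module; and
\item[(ii)] $\Def(T_0,A_0)$ is a finitely generated $A_0$-module.
\end{enumerate}
\end{boxcnd}

\begin{boxcnd}[Constructibility]\label{c:cons}
Let $T$ be an irreducible affine $X$-scheme of finite type, with reduction $T_0=\spec A_0$. For almost all closed points $u$ of $T$,
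\begin{enumerate}
\item[(i)] $\Def(T_0,A_0)\otimes_{A_0}\kappa(u)\to\Def(T_0,\kappa(u))$ is surjective; and
\item[(ii)] $\Obs(T,A_0)\otimes_{A_0}\kappa(u)\to\Obs(T,\kappa(u))$ is injective.
\end{enumerate}
\end{boxcnd}

These conditions are meaningful in the Main Theorem. The case of Condition~\ref{c:bdd}(ii) where $A_0$ is a field makes sense under (3) and says that the tangent spaces are finite-dimensional. Proposition~\ref{p:homog} then supplies the module structures in general.

\section{Formal versality and formal smoothness}\label{s:fs}

From here to the end of Theorem~\ref{t:alg}, we assume that $S=\spec\Lambda$ is affine and that $X$ is admissible.

Let $T$ be an $X$-scheme of finite type, and let $x\colon\spec k\to T$ be a morphism with $k$ a field of finite type. We say that $T$ is \emph{versal at $x$} if the following holds. For every closed immersion $Z_0\hookrightarrow Z$ of local artinian $X$-schemes with residue field $k$, every $X$-morphism $Z_0\to T$ that induces $x$ extends to an $X$-morphism $Z\to T$. If $t\in T$ is a point of finite type, then $T$ is \emph{formally versal at $t$} if it is versal at $\spec\kappa(t)\to T$. It is \emph{formally smooth at $t$} if it is versal at every $x$ with image $t$.

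\begin{lem}\label{l:smooth}\leavevmode
\begin{enumerate}
\item[(i)] Let $V\to T$ be smooth and let $y\colon\spec k\to V$ lie over $x$. Then $V$ is versal at $y$ if and only if $T$ is versal at $x$.
\item[(ii)] If $T$ is formally versal at $t$ and $k/\kappa(t)$ is finite separable, then $T$ is versal at $\spec k\to T$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), suppose that $T$ is versal at $x$. Given $Z_0\to V$, extend $Z_0\to T$ to $Z$ and lift the result to $V$ by smoothness. Conversely, given $Z_0\to T$, lift it to $V$ through $y$, extend to $Z$, and project to $T$. For (ii), choose an \'etale neighborhood $(V,v)$ of $t$ with $\kappa(v)=k$. By \cite[Prop.~2.6]{HR}, which uses only (1) and (3), $V$ is formally versal at $v$. Now apply (i).
\end{proof}

\begin{boxcnd}[Openness at closed points]\label{c:open}
If an affine $X$-scheme $T$ of finite type is formally versal at a closed point $t$, then $t$ has an open neighborhood $O$ such that $T$ is formally versal at every closed point of $T$ lying in $O$.
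\end{boxcnd}

\begin{lem}\label{l:translate}
Let $T$ be an affine $X$-scheme of finite type that is formally versal at a closed point $t$, and put $\kappa=\kappa(t)$. Assume that $\kappa$ is finite, or that for every $n$ the $X$-scheme $\A^n_T$ is formally versal at almost all closed points of the fiber $\A^n_\kappa$. Then $T$ is formally smooth at $t$.
\end{lem}
\begin{proof}
If $\kappa$ is finite, use Lemma~\ref{l:smooth}(ii). Otherwise let $k=\kappa(a_1,\dots,a_n)$ be a finite extension. Choose a non-zero polynomial $g$ over $\kappa$ such that $\A^n_T$ is formally versal at all closed points of $D(g)\subseteq\A^n_\kappa$. The polynomial $g(a+z)\in k[z_1,\dots,z_n]$ is non-zero and $\kappa$ is infinite, so there is a $c\in\kappa^n$ with $g(a+c)\neq0$. The $k$-valued point $a+c$ is a closed point of $D(g)$ whose residue field is exactly $k$. Hence $\A^n_T$ is versal there. By Lemma~\ref{l:smooth}(i), $T$ is versal at $\spec k\to T$.
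\end{proof}

\begin{prop}\label{p:smooth}
Assume Condition~\ref{c:open}. Let $T$ be an $X$-scheme of finite type that is formally versal at a point $t$ of finite type. Then $T$ is formally smooth at all points of finite type in an open neighborhood of $t$.
\end{prop}
\begin{proof}
Points of finite type are locally closed, so we may assume that $T=\spec A$ and that $t$ is closed. By Lemma~\ref{l:smooth}(i), $\A^n_T$ is formally versal at the origin $(t,0)$ of the fiber over $t$. Condition~\ref{c:open} for $\A^n_T$ gives the hypothesis of Lemma~\ref{l:translate}, so $T$ is formally smooth at $t$. This argument applies at any point of finite type where $T$ is formally versal. It remains to prove formal versality at all points of finite type near $t$.

Let $O\subseteq T$ and $O'\subseteq\A^1_T$ be neighborhoods of $t$ and $(t,0)$ as in Condition~\ref{c:open}. The image of $O'$ in $T$ is open. Let $u$ be a point of finite type that lies in both this image and $O$. If $u$ is closed in $T$, we are done. Otherwise let $\p$ be its prime ideal. Then $\kappa(u)=(A/\p)[1/f]$ for a non-zero non-unit $f\in A/\p$. For $j\geq1$, the homomorphisms
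\[
A[z]\to\kappa(u),\qquad z\mapsto f^{-j},
\]
are surjective. They define infinitely many $\kappa(u)$-rational points of the fiber $\A^1_{\kappa(u)}$, all closed in $\A^1_T$. Since $O'$ meets this fiber, it contains one of them. By Lemma~\ref{l:smooth}(i), $T$ is formally versal at $u$.
\end{proof}

\section{Openness of formal versality}\label{s:open}

We begin with the Nakayama lemma of Ogus and Bergman \cite{OB}.

\begin{lem}\label{l:nak}
Assume Condition~\ref{c:bdd}(ii). Let $T=\spec A$ be an $X$-scheme of finite type that is formally versal at a maximal ideal $\m$. Then for every finitely generated $A$-module $M$, the module $E(M)=\Exal_X(T,M)$ is finitely generated and $E(M)_\m=0$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:facts}(iii) and (iv), $E(A/\p)$ is finitely generated for every prime $\p$. The functor $E$ is half-exact, so prime filtrations reduce both claims to $M=A/\p$. Suppose that $\p$ is maximal among the primes with $E(A/\p)_\m\neq0$. As $\p$ kills $E(A/\p)$ and $E(A/\m)=0$, we have $\p\subsetneq\m$. Take $f\in\m\setminus\p$. By maximality, $E(A/(\p+fA))_\m=0$. So $f$ acts surjectively on $E(A/\p)_\m$, contradicting the usual Nakayama lemma.
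\end{proof}

For the rest of this section, assume that \emph{either Condition~\ref{c:bdd}(ii) holds or the diagonal of $X$ is representable}. By a \emph{test triple} $(T,t,T_0)$ we mean an $X$-scheme $T=\spec A$ of finite type, a closed point $t$ at which $T$ is formally versal, and an integral closed subscheme $T_0=\spec A_0$ containing $t$. We write $E=\Exal_X(T,-)$.

\begin{lem}\label{l:torsion}
For every test triple there is an $h\in A$ with $h(t)\neq0$ and $E(A_0)_h=0$.
\end{lem}
\begin{proof}
Under Condition~\ref{c:bdd}(ii), this follows from Lemma~\ref{l:nak}. Assume instead that the diagonal is representable. Put $Q=T\times_XT$, regarded over $T$ by the second projection, and let $e\colon T\to Q$ be the diagonal. For an $X$-extension $T\hookrightarrow T'=\spec A'$, put $Q'=T\times_XT'$. This is an algebraic space locally of finite presentation over $T'$. The $X$-retractions of $T\hookrightarrow T'$ are the sections of $Q'\to T'$ that extend $e$.

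A point over $e(t)$ in an \'etale chart of $Q'$ has residue field finite separable over $\kappa(t)$. By Lemma~\ref{l:smooth}(ii) and the infinitesimal criterion \cite[IV.17.14.2]{EGA}, the morphism $Q'\to T'$ is smooth at $e(t)$. Taking $T'=T$, we can choose $h$ with $h(t)\neq0$ such that $Q\to T$ is smooth along $e(D(h))$.

We have $\Der_X(T,M)=\Hom_A(e^*\Omega_{Q/T},M)$, and $e^*\Omega_{Q/T}$ is coherent and locally free on $D(h)$. For $0\neq f\in A_0$, the map $\Der_X(T,A_0)\to\Der_X(T,A_0/f)$ therefore becomes surjective on inverting $h$. By Lemma~\ref{l:facts}(ii), $f$ acts injectively on $E(A_0)_h$. Thus $E(A_0)_h$ is torsion-free over $A_0$.

It remains to see that every $\omega\in E(A_0)$ is torsion. Let $T'$ represent $\omega$. Choose $g$ with $g(t)\neq0$ such that $Q'\to T'$ is smooth along $e(D(g))$. Then $e|_{D(g)}$ extends to a section over $\spec A'_g$. Algebraic spaces are $\HA$-homogeneous \cite[\S1]{HR}, so $e$ extends to a $T'$-morphism $\spec(A\times_{A_g}A'_g)\to Q'$. The ring $A\times_{A_g}A'_g$ is the filtered colimit of the extensions representing $g^j\omega$ for $j\ge0$. As $Q'$ is locally of finite presentation, $e$ extends over one of them. So $g^j\omega=0$ for some $j$.
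\end{proof}

Consider the following property of a test triple:
\begin{equation}\label{e:star}\tag{$*$}
\begin{gathered}
\Exal_S(T,\kappa(u))\to\Obs(T,\kappa(u))\text{ is injective}\\
\text{for almost all closed points $u$ of $T_0$.}
\end{gathered}
\end{equation}

\begin{lem}\label{l:chase}
Let $(T,t,T_0)$ be a test triple.
\begin{enumerate}
\item[(i)] If Condition~\ref{c:cons}(i) and \eqref{e:star} hold, then $T$ is formally versal at almost all closed points of $T_0$.
\item[(ii)] Condition~\ref{c:cons}(ii) implies \eqref{e:star}.
\end{enumerate}
\end{lem}
\begin{proof}
Take $h$ as in Lemma~\ref{l:torsion}. Below, $u$ ranges over almost all closed points of $T_0$. In particular, we may assume that $h(u)\neq0$.

(i) By Lemma~\ref{l:facts}(iv), the map $\Def(T,A_0)\to\Def(T,\kappa(u))$ is surjective. By \eqref{e:star} and Lemma~\ref{l:facts}(iii), so is $\Def(T,\kappa(u))\to E(\kappa(u))$. The composite factors through $E(A_0)\otimes\kappa(u)=0$. Hence $E(\kappa(u))=0$.

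(ii) Consider the commutative square
\[
\begin{CD}
\Exal_S(T,A_0)\otimes\kappa(u) @>>> \Obs(T,A_0)\otimes\kappa(u)\\
@VVV @VVV\\
\Exal_S(T,\kappa(u)) @>>> \Obs(T,\kappa(u)).
\end{CD}
\]
The top map is bijective because $E(A_0)_h=0$. The left map is surjective by \eqref{e:exal} and generic freeness of $J/J^2\otimes A_0$. By Lemma~\ref{l:facts}(iv), there is an infinitesimal neighborhood $W$ of $T_0$ with $\Obs(W,A_0)=\Obs(T,A_0)$ and $\Obs(W,\kappa(u))\subseteq\Obs(T,\kappa(u))$. Condition~\ref{c:cons}(ii) for $W$ shows that the right map is injective. Hence so is the bottom map.
\end{proof}

\begin{prop}\label{p:open}
If Condition~\ref{c:cons}(i) holds and all test triples satisfy \eqref{e:star}, then Condition~\ref{c:open} holds. In particular, Condition~\ref{c:cons} implies Condition~\ref{c:open}.
\end{prop}
\begin{proof}
Let $T$ and $t$ be as in Condition~\ref{c:open}. Let $\Sigma$ be the set of closed points where $T$ is not formally versal. If $t\in\overline\Sigma$, choose an irreducible component $T_0$ of $\overline\Sigma$ through $t$. Then $\Sigma\cap T_0$ is dense in $T_0$, contrary to Lemma~\ref{l:chase}(i). So we may take $O=T\setminus\overline\Sigma$.
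\end{proof}

\section{Obstructions without an obstruction theory}\label{s:artin}

This section is needed only for the last sentence of the Main Theorem. The following is Artin's condition \cite[Thm.~5.3, {[$5'$](c)}]{A69} in the form of \cite[Cond.~8.2]{HR}, restricted to closed points.

\begin{boxcnd}[Constructibility of obstructions II]\label{c:artin}
Let $W$ be an irreducible affine $X$-scheme of finite type, with reduction $\spec A_0$ and generic point $\eta$. Let $W'$ be an $S$-extension of $W$ by a finite free $A_0$-module $M$. Suppose that for every non-zero map $\epsilon\colon M\to\kappa(\eta)$, the induced extension of $\spec\Orb_{W,\eta}$ is obstructed. Then for almost all closed points $u$ and all non-zero maps $\gamma\colon M\to\kappa(u)$, the extension $\gamma_*W'$ of $W$ is obstructed.
\end{boxcnd}

Let $T=\spec A$ be an $X$-scheme of finite type. Call an arbitrary point $w\in T$ \emph{good} if the following holds. For every $X$-extension $\spec K'\hookrightarrow\spec K''$ of local artinian schemes with residue field $\kappa(w)$, and every $X$-morphism $\spec K'\to T$ inducing the inclusion of $w$, the map $A\to K'$ lifts to a $\Lambda$-algebra map $A\to K''$. Points where $T$ is formally versal are good.

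\begin{lem}\label{l:good}
Assume Condition~\ref{c:artin}. If $(T,t,T_0)$ is a test triple and the good points of $T$ lying in $T_0$ are dense in $T_0$, then \eqref{e:star} holds.
\end{lem}
\begin{proof}
By \eqref{e:exal} and generic freeness, there are an $S$-extension $T'$ of $T$ by a finite free $A_0$-module $M$ and a dense open $V\subseteq T_0$ such that
\[
\Hom(M,\kappa(w))\to\Exal_S(T,\kappa(w)),\qquad\gamma\mapsto\gamma_*T',
\]
is bijective for all $w\in V$. By Artin--Rees, $T'$ is the pushout of an extension $W'$, by $M$, of some infinitesimal neighborhood $W$ of $T_0$. If $\gamma_*W'$ is obstructed, then so is $\gamma_*T'$. It therefore suffices to show that $W'$ satisfies the hypothesis of Condition~\ref{c:artin}.

Suppose that some $\epsilon\neq0$ gives an unobstructed extension at $\eta$. By (2), there is a dense affine open $W^\circ\subseteq W$, with underlying set contained in $V$, on which $\epsilon$ is a surjection $M\to\Orb_{T_0}$ and the extension $\epsilon_*W'$ is unobstructed. Choose a good point $w\in W^\circ$, and let $\gamma\colon M\to\kappa(w)$ be induced by $\epsilon$. Then $\gamma$ defines an $X$-extension of $\spec\Orb_{W,w}$ by $\kappa(w)$. By Artin--Rees, its ring is $\Orb_{W,w}\times_{K'}K''$ for artinian quotients $K'$ and $K''$. As $w$ is good, $A\to\Orb_{W,w}$ lifts to this ring. This says that $\gamma_*T'=0$ in $\Exal_S(T,\kappa(w))$. Since $\gamma\neq0$ and $w\in V$, this is a contradiction.
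\end{proof}

The next lemma adapts \cite[Lem.~3.10]{A69} and \cite[Lem.~2.12]{HR}.

\begin{lem}\label{l:dvr}
Let $X$ be $\HDVR$-homogeneous and let $T=\spec A$ be formally smooth at a maximal ideal $\m$. Then every prime $\q\subset\m$ with $\dim(A/\q)_\m=1$ is good.
\end{lem}
\begin{proof}
Let $K=\kappa(\q)$, and let $K'$ and $K''$ be as in the definition of a good point. The local domain $(A/\q)_\m$ is a G-ring, so its normalization is finite. Let $D$ be the localization of the normalization at a maximal ideal. Put $D'=D\times_KK'$ and $D''=D\times_KK''$. By $\HDVR$-homogeneity, $\spec D''$ is an $X$-scheme and $\spec D'\to T$ is an $X$-morphism.

The ring $D''$ is the filtered union of its local subrings $(B'',\n)$ that are essentially of finite type and surject onto $D$. Let $B'$ denote the image of $B''$ in $D'$. By (2), for large $B''$ the $X$-structure is defined over $B''$ and the $X$-morphism to $T$ is defined over $B'$.

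We construct compatible $X$-morphisms $\spec B''/\n^j\to T$ that extend the given ones on $\spec B'/\n^jB'$. To pass from $j$ to $j+1$, glue the morphisms on $\spec B''/\n^j$ and $\spec B'/\n^{j+1}B'$ using (3), and then extend using formal smoothness at $\m$. In the limit, $A\to\widehat{B'}$ lifts to $\widehat{B''}$.

The obstruction to lifting $A\to B'$ to $B''$ lies in $\Exal_S(T,I)$, where $I=\ker(B''\to B')$. By \eqref{e:exal}, we have $\Exal_S(T,I)\otimes_{B'}\widehat{B'}=\Exal_S(T,\widehat I)$. The obstruction vanishes there, so it vanishes by faithful flatness. We obtain the required map $A\to B''\subseteq K''$.
\end{proof}

\begin{prop}\label{p:artin}
Assume that Condition~\ref{c:bdd}(ii) holds or that the diagonal is representable. If $X$ is $\HDVR$-homogeneous and satisfies Conditions~\ref{c:cons}(i) and~\ref{c:artin}, then it satisfies Condition~\ref{c:open}.
\end{prop}
\begin{proof}
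Let $(T,t,T_0)$ be a test triple, and put $\kappa=\kappa(t)$. If $\kappa$ is infinite, then the rational points of $\A^n_\kappa$ are dense, and $\A^n_T$ is formally versal at each of them. By Lemmas~\ref{l:good} and~\ref{l:chase}(i), $\A^n_T$ is then formally versal at almost all closed points of $\A^n_\kappa$. So in all cases $T$ is formally smooth at $t$, by Lemma~\ref{l:translate}.

The punctured spectrum of a noetherian local ring is Jacobson. Hence every dense open subset of $T_0$ contains either $t$ or a prime $\q$ as in Lemma~\ref{l:dvr}. Thus the good points are dense in $T_0$, and Lemma~\ref{l:good} gives \eqref{e:star}. Now apply Proposition~\ref{p:open}.
\end{proof}

\section{Proof of Main Theorem}\label{s:main}

A \emph{chart} is an affine $X$-scheme of finite type that is formally smooth at all its points of finite type.

\begin{lem}\label{l:lift}
Assume Condition~\ref{c:bdd}(ii). Let $U$ be a chart and let $Z_0\hookrightarrow Z$ be an $X$-extension of affine schemes of finite type. Then every $X$-morphism $Z_0\to U$ extends to $Z$.
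\end{lem}
\begin{proof}
Factor $Z_0\to U$ through a closed immersion into $V=\A^n_U$. By Lemma~\ref{l:smooth}(i), $V$ is formally versal at all closed points. By Lemma~\ref{l:nak}, $\Exal_X(V,M)=0$ for all finitely generated $M$. Hence the $X$-extension $V\hookrightarrow V\amalg_{Z_0}Z$ has an $X$-retraction. This gives the required morphism $Z\to V\to U$.
\end{proof}

\begin{lem}\label{l:fiber}
Assume Condition~\ref{c:bdd}. Let $U$ be a chart and $W$ an affine $X$-scheme of finite type. Then the sheaf $R=U\times_XW$, regarded over the base $W$, is admissible and satisfies Conditions~\ref{c:bdd}, \ref{c:cons} and~\ref{c:open}.
\end{lem}
\begin{proof}
The local rings of $W$ are G-rings. Conditions (1) and (2), $\HrCL$-homogeneity, and the property that \eqref{e:eff} is an equivalence all pass to fiber products. So $R$ satisfies (1)--(4) and is $\HrCL$-homogeneous. As $R$ is a sheaf, $\Aut_{R/W}=0$.

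An $R$-structure on a $W$-scheme $Z$ is the same as an $X$-morphism $Z\to U$. For an integral $R$-scheme $T_0=\spec A_0$ of finite type, forgetting the $2$-isomorphism therefore gives an exact sequence of $A_0$-modules
\[
\Aut_{X/S}(T_0,A_0)\to\Def_{R/W}(T_0,A_0)\to\Der_\Lambda(\Gamma(\Orb_U),A_0).
\]
The outer terms are finitely generated. So $R$ satisfies Condition~\ref{c:bdd} and is admissible.

By Lemma~\ref{l:lift}, $R$-structures extend along all square-zero extensions of affine $W$-schemes of finite type. Applied to $T_0[\kappa(u)]\hookrightarrow T_0[A_0]$, this gives Condition~\ref{c:cons}(i). It also gives $\Obs_{R/W}(T,A_0)=0$, and hence Condition~\ref{c:cons}(ii). Condition~\ref{c:open} follows by Proposition~\ref{p:open}.
\end{proof}

\begin{thm}\label{t:alg}
Let $X$ be admissible and satisfy Condition~\ref{c:open}. If Condition~\ref{c:bdd} holds or the diagonal of $X$ is representable, then $X$ is algebraic.
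\end{thm}
\begin{proof}
By Theorem~\ref{t:known}, Lemma~\ref{l:eff} and Proposition~\ref{p:smooth}, every morphism $\spec k\to X$ with $k$ a field of finite type factors through a chart. Choose one chart for each isomorphism class of such morphisms, and let $\mathcal U$ be their disjoint union.

We claim that $X$ is algebraic as soon as $U\times_XW$ is an algebraic space for all charts $U$ and all affine $X$-schemes $W$ of finite type. Indeed, $\mathcal U\times_XW\to W$ is then locally of finite presentation by (2). It is smooth by \cite[IV.17.14.2]{EGA}, applied at the closed points of affine \'etale charts. Its image is open and contains all points of finite type, so it is surjective. By (1) and (2), the morphism $\mathcal U\to X$ is representable, smooth and surjective. Any two objects of $X$ lift \'etale-locally to $\mathcal U$. So their sheaf of isomorphisms is \'etale-locally a base change of $\mathcal U\times_X\mathcal U\to\mathcal U\times_S\mathcal U$, and is an algebraic space. An \'etale stack with representable diagonal and a smooth cover by a scheme is an fppf stack, hence algebraic \cite[076M, 076V]{SP}. This proves the claim.

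We now treat three cases in turn, each over all bases at once. If the diagonal of $X$ is representable, the claim applies directly. Next, let $X$ be a sheaf satisfying Condition~\ref{c:bdd}. Then $U\times_XW$ is a subsheaf of $U\times_SW$, so its diagonal is representable. By Lemma~\ref{l:fiber} and the first case, it is an algebraic space, and the claim applies. Finally, let $X$ be any stack satisfying Condition~\ref{c:bdd}. Then $U\times_XW$ is a sheaf. It is an algebraic space by Lemma~\ref{l:fiber} and the second case, and the claim applies again.
\end{proof}

\begin{proof}[Proof of Main Theorem]
For sufficiency we may assume that $S$ is affine, since the conditions pass to open subschemes of $S$ and algebraicity is local on $S$. The stack $X$ is admissible. It satisfies Condition~\ref{c:open} by Proposition~\ref{p:open}, or by Proposition~\ref{p:artin} in the $\HDVR$-homogeneous variant. So $X$ is algebraic by Theorem~\ref{t:alg}, and it is locally of finite presentation by (2).

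Necessity is contained in \cite{HR}, and the argument does not use excellence. Conditions (1)--(4) are standard. By \cite{O}, the functors $\Aut$ and $\Def$ are $\Ext^{-1}$ and $\Ext^0$ from the pull-back of the cotangent complex, and $\Obs$ is a subfunctor of $\Ext^1$. Conditions (5a) and (5b) then follow from \cite[Ex.~3.4, Lem.~3.10]{HR}, and Condition~\ref{c:artin} from \cite[Lem.~8.4]{HR}.
\end{proof}

\section{Sharpness}\label{s:sharp}

\subsection{The four conditions}
The following examples are modelled on Artin's \cite{A68}. Let $N\subset\mathbb Q$ be the subgroup generated by the $1/p$ for all primes $p$. It is flat and not finitely generated, while $N\otimes\Z_{(p)}\cong\Z_{(p)}$. Define stacks over $\Z$ by their values on rings:
\begin{align*}
X_1(A)&=\text{the groupoid with one object and automorphism group }N\otimes A,\\
X_2(A)&=N\otimes A,\\
X_3(A)&=\{y\in A: ny=0\text{ for some squarefree }n\geq1\},\\
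X_4(A)&=\{y\in A: ny^2=0\text{ for some squarefree }n\geq1\}.
\end{align*}

\begin{proof}[Proof of Sharpness Theorem (a)]
On affine schemes, each $X_i$ is a filtered colimit of algebraic stacks of finite presentation. So it is a limit preserving, $\HA$-homogeneous fppf stack. Its restriction to each $\Z_{(p)}$ is algebraic, so it is effective. The localization conditions of \cite{HR} are vacuous over the Jacobson ring $\Z$. It remains to check boundedness and constructibility; in \cite{HR}, the latter asks for generic bijectivity for both $\Aut$ and $\Def$. In each case exactly one requirement will fail, and then $X_i$ is not algebraic by the Main Theorem.

For $X_1$ we have $\Aut(T,M)=N\otimes M$ and $\Def=\Obs=0$. Only Condition~\ref{c:bdd}(i) fails. For $X_2$ we have $\Def(T,M)=N\otimes M$ and $\Aut=\Obs=0$. Only Condition~\ref{c:bdd}(ii) fails.

For $X_3$ and $X_4$ we have $\Aut=0$. Let $T=\spec A$ be irreducible of finite type, with reduction $T_0=\spec A_0$. If a prime $p$ is nilpotent on $T$, then all conditions hold at $T$ by algebraicity over $\Z_{(p)}$. So assume that $A_0$ has characteristic zero. Then $y=0$ in $A_0$.

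For $X_3$ we get $\Def(T_0,A_0)=0$, but $\Def(T_0,\kappa(u))=\kappa(u)$ for every closed point $u$. So deformations are bounded and base change is injective, while Condition~\ref{c:cons}(i) fails. To check Condition~\ref{c:cons}(ii), let $ny=0$ in $A$ with $n$ squarefree, and let $A'$ be an extension of $A$ by $A_0$. Lift $y$ to $y'\in A'$ and put $m=ny'\in A_0$. In the pushout of $A'$ along $n\colon A_0\to A_0$, the image $y''$ of $y'$ satisfies $n(y''-m)=0$. Thus $n$ kills $\Obs(T,A_0)$, and the condition holds on $D(n)$.

For $X_4$ we get $\Def(T_0,M)=M$, so all conditions on deformations hold. Take $T=\spec\Z[y]/(y^2)$. For a $\Z$-module $M$ we have $\Exal_S(T,M)=M$: in the extension with class $m$, every lift of $y$ has square $m$. This extension is unobstructed exactly when a squarefree integer kills $m$. Hence $\Obs(T,\Z)=\Z$ and $\Obs(T,\F_p)=0$ for all $p$. So Condition~\ref{c:cons}(ii) fails.
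\end{proof}

\subsection{The base}
Rotthaus \cite{R} proved that a noetherian local ring $A$ is excellent if every finite system of polynomial equations over $A$ that has a solution in $\widehat A$ has one in $A$.

\begin{proof}[Proof of Sharpness Theorem (b)]
Localizations of G-rings are G-rings. So there is a point $s$, closed in an affine open subscheme of $S$, such that $\Orb_{S,s}$ is not a G-ring. Let $A$ be the reduction of its strict henselization. The G-ring property ignores nilpotents and descends along faithfully flat regular maps \cite[Thm.~32.2]{M}, so $A$ is not a G-ring. By Rotthaus's theorem, some system of equations over $A$ is solvable in $\widehat A$ but not in $A$.

Spread this system out. We obtain an affine \'etale neighborhood $S'$ of $s$, a morphism $\spec A\to S'$ whose closed point maps to a closed point $s'$, and an $S'$-scheme $P$ of finite type with $P(\widehat A)\neq\emptyset$ and $P(A)=\emptyset$. Put $Q=P\amalg(S'\setminus\{s'\})$. Let $X\subseteq S'$ be the subfunctor of those $W\to S'$ for which $W_\red\to S'$ lifts \'etale-locally to $Q$.

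This is an \'etale sheaf. It is limit preserving, because reduction commutes with filtered colimits and $Q$ is of finite presentation. Membership in $X$ depends only on $W_\red$. Hence $X$ is $\HA$-homogeneous and formally \'etale over $S$. In particular, $\Aut=\Def=\Obs=0$.

We claim that $X(B)=S'(B)$ for every complete local noetherian $S$-algebra $B$; this implies effectivity. We may assume that $B$ is reduced. If the closed point of $\spec B$ does not map to $s'$, then no point does, and there is a lift to $Q$. Otherwise let $B'$ be a strict henselization of $B$. There is a local homomorphism $A\to B'$ over $S'$, so $P(\widehat{B'})\neq\emptyset$. Since $B'$ is a henselian G-ring, $P(B')\neq\emptyset$ \cite[07QR, 07QY]{SP}. So $P$ has a point over an \'etale cover of $\spec B$, which proves the claim.

If $X$ were algebraic, then $X\to S'$ would be a surjective \'etale monomorphism, hence an isomorphism. Then $\spec A\to S'$ would lift to $Q$, since $A$ is reduced and strictly henselian. The lift would land in $P$, a contradiction.
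\end{proof}

We do not determine the class of base schemes over which the criterion holds when $X$ is assumed to be an fppf stack.

\subsection{Two further examples}
The first shows that the difficulty found by Hall and Rydh is real: conditions (1)--(3) alone do not make formal versality imply formal smoothness.

\begin{ex}
Let $k$ be a field of characteristic $p$ and let $a\in k\setminus k^p$. For a $k$-algebra $A$, let $X(A)$ be the set of $y\in A$ with $y^2=0$ such that $a$ is a $p$th power in the residue field of every point of the support of $y$. This is an \'etale sheaf. The points where $a$ is a $p$th power form the union of the constructible sets $V(f^p-ag^p)\cap D(g)$, so $X$ is limit preserving by compactness of the constructible topology. On local artinian rings with a fixed residue field, $X$ agrees with $\spec k$ or with $\spec k[\epsilon]$. So (3) holds. The morphism $\spec k\to X$ given by $y=0$ is formally versal. It is not formally smooth, because $\epsilon\in X(k(a^{1/p})[\epsilon])$ does not lift.
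\end{ex}

The second shows that Condition~\ref{c:artin} cannot replace Condition~\ref{c:cons}(ii) without extra homogeneity, even over $\Z$. The corresponding variant in the first arXiv version of \cite{HR} therefore also needs such a hypothesis.

\begin{ex}
Let $Y_d=\spec\Z[y]/(y^d)$, and let $X\subseteq Y_3$ be the subsheaf on which $(1+2a)y^2=0$ for some $a$. It is a limit preserving fppf sheaf. It agrees with $Y_2$ on local rings of residue characteristic $2$, and with $Y_3$ over $\Z[1/2]$. So (3) and (4) hold. We have $\Aut=0$, and $\Def(T_0,M)=M$ for $T_0$ integral. On an irreducible scheme, $2$ is either nilpotent or generically invertible, so Condition~\ref{c:artin} is inherited from $Y_2$ or from $Y_3$. But computing as for $X_4$ gives $\Obs(Y_2,\Z)=\Z$ and $\Obs(Y_2,\F_p)=0$ for odd $p$. Hence $X$ is not algebraic.
\end{ex}

\section{Comparison with other criteria}\label{s:comp}

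\subsection{The criterion of Hall and Rydh}
Both forms of their descent and homogeneity hypotheses imply (1) and (3). Their hypothesis (5a) is ours. Their Condition~6.3 implies our Condition~\ref{c:cons}, and their hypothesis (5c) is not needed. An $n$-step obstruction theory as in their Condition~7.3 gives Condition~\ref{c:cons}(ii), by \cite[Lem.~7.5]{HR}. So the Main Theorem can also be applied with such theories.

\subsection{Artin's criteria}
As explained in \cite[\S10.1]{HR}, the hypotheses of Artin's criterion for functors give $\HDVR$-homogeneity and Condition~\ref{c:artin}. That criterion therefore holds for \'etale sheaves.

For the criterion for stacks \cite[Thm.~5.3]{A74}, we adopt the two corrections of \cite[\S10.2]{HR}: (S$1'$) in place of (S1), and full faithfulness in the effectivity axiom. It is shown there that Artin's hypotheses then imply (1)--(5b). Thus his theorem holds for the \'etale topology, as he stated it, over every excellent base and in every characteristic.

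\subsection{The criterion in the Stacks Project}
The criterion \cite[07Y5]{SP} takes openness of versality as an axiom, for the diagonal as well as for $X$. It also assumes homogeneity for artinian rings with arbitrary finite residue field extensions. By Theorem~\ref{t:alg}, when automorphisms and deformations are bounded, it suffices to have trivial residue field extensions and openness for $X$ alone, at closed points.

\end{document}
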